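\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{cov}

\title{Thin-Shell Stability of Gaussian Cooling:\\
A Short Proof by a Rational Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kook and Vempala proved that the variance of the squared norm stays bounded
along the Gaussian cooling path of a logconcave measure. We give a short proof
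of their theorem, for arbitrary mean and covariance, with the same dependence on
the thin-shell constant and an explicit numerical factor. The proof
differentiates two rational functions of the first two moments. It uses no
spectral analysis and no reverse H\"older inequality.
\end{abstract}

\section{Introduction}

Random walks sample a logconcave distribution $\pi$ on $\R^n$ quickly once they
have a warm start, and the standard way to produce one is annealing. In the
Gaussian cooling scheme of Cousins and Vempala \cite{CV18}, one multiplies $\pi$
by a narrow Gaussian and then widens the Gaussian in steps. The admissible step
size is governed by the variance of $\norm X^2$ under the current distribution.

Kook and Vempala \cite{KV26} bounded this variance along the whole path in terms
of the mean and covariance of $\pi$. With this \emph{thin-shell stability}
theorem, they lowered the query complexity of sampling a near-isotropic
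logconcave distribution from a cold start from about $n^{2.75}$ to about
$n^{2.5}$. Bounds for a single measure, such as the thin-shell theorem
\cite{KL25,CK26} and its extension to quadratic forms \cite{Let26}, do not give
stability directly. They involve the covariance of the tilted measure, and
tilting can enlarge it: from an isotropic start, its operator norm can reach
order $n^{2/5}$ \cite{GJL26}.

The proof in \cite{KV26} follows the eigenvalues of this covariance. It labels
them differentiably by perturbation theory, separates their gains from their
losses, and bounds the losses through an integrated estimate on the logarithms
of the eigenvalues. A nonzero mean requires in addition the Carbery--Wright
reverse H\"older inequality for polynomials \cite{CW01}. In this note, we replace
the entire spectral argument by one derivative of an explicit potential, and
the reverse H\"older inequality by the product rule. The only inequality that the
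proof imports is the Brascamp--Lieb covariance bound, which \cite{KV26} also
uses.

\subsection{Results}

\paragraph{Setup.}
Let $\pi$ be a logconcave probability measure on $\R^n$ with mean $m$ and
covariance $\Sigma$. Its Gaussian tilts are
$\pi_t(\D x)\propto e^{-\norm x^2/(2t)}\,\pi(\D x)$ for $t>0$. As in
\cite{KV26}, put $\Lambda=\norm\Sigma_{\mathsf{op}}$,
$L=\norm{\Sigma+mm^\T}_{\mathsf{op}}$ and $R^2=\E_\pi\norm X^2$, and let $\Q_n$
be the best constant in
\begin{equation}\label{eq:Q}
\var(Z^\T MZ)\le\Q_n\tr(M^2)\,,
\end{equation}
over isotropic logconcave vectors $Z$ in $\R^n$ and symmetric matrices $M$.

\paragraph{Result: Thin-shell stability with an explicit constant.}
We prove \cite[Theorem 1.1]{KV26} in the following form.

\begin{thm}[Thin-shell stability]\label{thm:main}
Every logconcave probability measure $\pi$ on $\R^n$ satisfies
\begin{align*}
\sup_{t>0}\var_{\pi_t}(\norm X^2)
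&\le2\,(\Q_n+4)^2\Bigl[\tr(\Sigma^2)
 +\norm m^2\bigl(\tr(\Sigma^2)+m^\T\Sigma m\bigr)^{1/2}\Bigr]\\
&\le4\,(\Q_n+4)^2\min\{R^2L,\,R^3\Lambda^{1/2}\}\,.
\end{align*}
\end{thm}

The proof uses no upper bound on $\Q_n$. Inserting Klartag's bound
$\Q_n=O(\log n)$ \cite{Kla23} gives the estimate
$\widetilde O(\min\{R^2L,R^3\Lambda^{1/2}\})$ stated in \cite{KV26}, and
Letwin's bound $\Q_n\le8$ \cite[Theorem 1.2]{Let26} removes the logarithms. The
sampling guarantees \cite[Theorems 1.2 and 1.3]{KV26} use stability only through
this statement. Their derivation from it is unchanged, and we do not repeat it.

\subsection{Technical overview}

Write $s=1/(2t)$, and let $m_s$ and $\Sigma_s$ be the mean and covariance of the
tilt. By \eqref{eq:Q}, it is enough to bound
$G_s=\tr(\Sigma_s^2)+m_s^\T\Sigma_sm_s$.

\paragraph{A rational potential.}
The energy $\E_s\norm X^2$ decreases at rate $\var_s(\norm X^2)$. We add to it a
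correction whose derivative has the form $\cov_s(\norm Y^2,\norm X^2)$.
Completing the square shows that the sum grows at rate at most
$\frac14\var_s(\norm Y^2)$, so the unknown variance drops out. For the
correction $4\tr(\Sigma(\Sigma+\Sigma_s)^{-1}\Sigma)$, the covariance of $Y$ is
at most the \emph{initial} covariance $\Sigma$, whatever $\Sigma_s$ is. In one
dimension, this is the AM--GM inequality $4a^2b/(a+b)^2\le a$. The potential
therefore grows at most linearly in $s$. The bound
$\Sigma_s\preceq(2s)^{-1}I$ cancels this growth and proves the theorem when
$m=0$.

\paragraph{The mean.}
For general $m$, the same calculation leaves a term $\norm m^2/s$. This is
harmless because $s\mapsto G_s^{-1/2}$ is Lipschitz: by the time $G_s$ has
quadrupled, $1/s$ is at most $2(\Q_n+4)\sqrt{G_0}$.

\paragraph{Relation to earlier work.}
The reduction to $G_s$, the use of Brascamp--Lieb, and the treatment of small
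$s$ by a differential inequality of the form $|f'|\le Cf^{3/2}$ are taken from
\cite{KV26}, where $f$ is the variance itself. The idea that the loss of energy
pays for the motion of the covariance appears there and, earlier, in the
small-ball estimates of Brazitikos and Milman \cite{BM26}. They build on
\cite{Bra26} and work with $\log\det\Sigma_s$, or with the matrix logarithm in
the anisotropic case. Gao, Ji and Liu \cite[Lemma 2.6 and \S3.1]{GJL26} apply a
noncentered form of \eqref{eq:Q} to differentiate norms of the second-moment
matrix, and Lemma~\ref{lem:short} is a calculation of the same kind. Our
contribution is the potential \eqref{eq:P} and the observation that $G_s$
satisfies a closed differential inequality. The potential is a matrix version of
the classical triangular discrimination $(a-b)^2/(a+b)$ \cite{Top00}. A different
resolvent potential was used for covariances in \cite{LV18}.

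\subsection{Preliminaries}

\paragraph{Notation.}
Set $K:=\Q_n+4$. The standard Gaussian shows that $\Q_n\ge2$, so $K\ge6$. We use
throughout that $\tr(BH)\le\tr(CH)$ when $B\preceq C$ and $H\succeq0$. In
particular, $0\preceq B\preceq C$ implies $\tr(B^2)\le\tr(BC)\le\tr(C^2)$.

\paragraph{Logconcavity.}
Like \cite{KV26}, we take logconcave measures to be full-dimensional
(Remark~\ref{rem:degenerate} removes this convention). They have finite moments
of all orders, and remain logconcave under Gaussian tilts and invertible affine
maps. The Brascamp--Lieb bound \cite[Theorem 5.1]{BL76} states that a
probability density of the form $e^{-s\norm x^2}f(x)$, with $f$ logconcave and
$s>0$, has covariance at most $(2s)^{-1}I$.

\paragraph{Moments along the path.}
For $s\ge0$, the symbols $\E_s$, $\var_s$ and $\cov_s$ refer to $X$ drawn from the
probability measure proportional to $e^{-s\norm x^2}\pi(\D x)$. Define
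\[
m_s:=\E_sX\,,\qquad\Sigma_s:=\cov_sX\succ0\,,\qquad
A_s:=\E_s[XX^\T]=\Sigma_s+m_sm_s^\T\,,\qquad G_s:=\tr(\Sigma_sA_s)>0\,.
\]
For a polynomial $f$, dominated convergence shows that $\E_sf$ is $C^1$ on
$[0,\infty)$, with derivative $-\cov_s(f,\norm X^2)$. Hence, entrywise,
\begin{equation}\label{eq:flow}
A_s'=-\cov_s(XX^\T,\norm X^2)\,,\qquad
\Sigma_s'=-\cov_s\bigl((X-m_s)(X-m_s)^\T,\norm X^2\bigr)\,.
\end{equation}
The derivative $m_s'$ does not appear because it is multiplied by
$\E_s[X-m_s]=0$.

\section{Thin-shell stability of Gaussian tilts}

We begin by restating \eqref{eq:Q} for a vector that need not be isotropic.

\begin{lem}\label{lem:static}
A logconcave vector $Y$ in $\R^n$ with mean $y$ and covariance $C$ satisfies
\[
\var(\norm Y^2)\le K\bigl(\tr(C^2)+y^\T Cy\bigr)\le K\,(\E\norm Y^2)^2\,.
\]
In particular, $\var_s(\norm X^2)\le KG_s$.
\end{lem}

\begin{proof}
Write $Y=y+C^{1/2}Z$ with $Z$ isotropic. By \eqref{eq:Q}, the standard deviation
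of $\norm Y^2=\norm y^2+Z^\T CZ+2y^\T C^{1/2}Z$ is at most
$\sqrt{\Q_n\tr(C^2)}+2\sqrt{y^\T Cy}$, and Cauchy--Schwarz gives the first
inequality. The second follows from
$\norm C_{\mathsf{op}}\le\tr C+\norm y^2=\E\norm Y^2$.
\end{proof}

\subsection{The potential}

\begin{lem}\label{lem:long}
For every $s>0$, we have $G_s\le2K\tr(\Sigma^2)+\norm m^2/s$.
\end{lem}

\begin{proof}
Let $S:=\Sigma_s+\Sigma$ and
\begin{equation}\label{eq:P}
P_s:=m_sm_s^\T+(\Sigma_s-\Sigma)\,S^{-1}(\Sigma_s-\Sigma)
=A_s-3\Sigma+4\Sigma S^{-1}\Sigma\,,
\end{equation}
where we expanded using $\Sigma_s-\Sigma=S-2\Sigma$. The first expression shows
that $P_s\succeq0$ and $\tr P_0=\norm m^2$. The second shows that
$A_s\preceq3\Sigma+P_s$, and that $P_s'=A_s'-T\Sigma_s'T^\T$ for
$T:=2\Sigma S^{-1}$.

The vector $Y:=T(X-m_s)$ is centered and logconcave. Since
$TST^\T=4\Sigma S^{-1}\Sigma=T\Sigma+\Sigma T^\T$,
\[
\cov_sY=T(S-\Sigma)T^\T=\Sigma-(I-T)\,\Sigma\,(I-T)^\T\preceq\Sigma\,.
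\]
Using \eqref{eq:flow}, then $\var_s(\norm X^2-\frac12\norm Y^2)\ge0$, and then
Lemma~\ref{lem:static}, we get
\[
\tr P_s'=-\var_s(\norm X^2)+\cov_s(\norm Y^2,\norm X^2)
\le\frac14\var_s(\norm Y^2)\le\frac K4\tr(\Sigma^2)\,.
\]
Thus $\tr P_s\le\norm m^2+\frac{Ks}4\tr(\Sigma^2)$. Finally,
$\tr((\Sigma_s-3\Sigma)^2)\ge0$ and the Brascamp--Lieb bound give
\[
G_s=\tr(\Sigma_sA_s)\le3\tr(\Sigma_s\Sigma)+\tr(\Sigma_sP_s)
\le\frac12\tr(\Sigma_s^2)+\frac92\tr(\Sigma^2)+\frac{\tr P_s}{2s}\,.
\]
As $\tr(\Sigma_s^2)\le G_s$, this yields
$G_s\le(9+K/4)\tr(\Sigma^2)+\norm m^2/s$, and $9+K/4\le2K$.
\end{proof}

\subsection{Stability for an arbitrary mean}

\begin{lem}\label{lem:short}
The function $s\mapsto G_s^{-1/2}$ is $K$-Lipschitz on $[0,\infty)$.
\end{lem}

\begin{proof}
Let $U:=A_s^{1/2}(X-m_s)$ and $W:=\Sigma_s^{1/2}X$. By the product rule and
\eqref{eq:flow},
\[
G_s'=\tr(\Sigma_s'A_s)+\tr(\Sigma_sA_s')
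=-\cov_s(\norm U^2+\norm W^2,\norm X^2)\,.
\]
Both $\norm U^2$ and $\norm W^2$ have mean $G_s$, so by Lemma~\ref{lem:static}
each has standard deviation at most $\sqrt K\,G_s$. That of $\norm X^2$ is at
most $\sqrt{KG_s}$. Hence $|G_s'|\le2KG_s^{3/2}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bracket in the theorem is $B:=\tr(\Sigma^2)+\norm m^2\sqrt{G_0}$. By
Lemma~\ref{lem:static}, the first inequality follows once $G_s\le2KB$ for all
$s>0$. If $1/s\le2K\sqrt{G_0}$, Lemma~\ref{lem:long} gives this. Otherwise,
Lemma~\ref{lem:short} gives $G_s^{-1/2}\ge G_0^{-1/2}-Ks\ge\frac12G_0^{-1/2}$,
so $G_s\le4G_0\le4B\le2KB$. Here $G_0\le B$ because
$m^\T\Sigma m\le\norm m^2\Lambda\le\norm m^2\sqrt{G_0}$.

For the second inequality, $\tr(\Sigma^2)\le G_0\le\Lambda R^2$ and
$\norm m^2\le L$ give $B\le\Lambda R^2+LR\Lambda^{1/2}$. Since
$\Lambda\le L\le R^2$, each summand is at most $\min\{R^2L,R^3\Lambda^{1/2}\}$.
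\end{proof}

\begin{rem}[Degenerate measures and shifted quadratics]\label{rem:degenerate}
If $\pi$ lies in a proper affine subspace, apply the theorem to
$\pi*\mathsf N(0,\varepsilon I)$ and let $\varepsilon\downarrow0$ with $t$ fixed.
The variance converges because $\norm x^ke^{-\norm x^2/(2t)}$ is bounded and
continuous for $k=0,2,4$. Taking for $\pi$ the law of $M^{1/2}Z+u$, with $Z$
isotropic logconcave, $M\succeq0$ and $u\in\R^n$, then recovers the formulation
in \cite[Theorem 2.1]{KV26} as well.
\end{rem}

\end{document}
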